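\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Prof}{\mathsf{P}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}

\title{On triangle-free subgraphs of graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C63. Secondary 05C15, 03E05, 03E35.}
\keywords{Uncountable graphs, chromatic number, triangle-free subgraphs, Specker graphs, Cohen forcing}

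\begin{document}
\begin{abstract}
	We prove it consistent with $\ZFC$ that, for every infinite cardinal $\kappa$,
	there is a cardinal $\lambda$ such that every graph of chromatic number
	$\lambda$ has a triangle-free subgraph of chromatic number $\kappa$. The
	subgraph can even be chosen to avoid all odd cycles up to any given length.
	This shows that a question of Erd\H{o}s consistently has a positive answer.
\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s and Hajnal showed in \cite{erdos_hajnal} that a graph of uncountable
chromatic number always contains a $4$-cycle, but that short odd cycles can be
avoided by graphs of every infinite chromatic number. They later asked whether
examples of the second kind occur inside \emph{every} graph of large chromatic
number. If one only wants a subgraph of infinite chromatic number, the answer is
known.

\begin{theorem} \label{countable_theorem}
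	For every natural number $s \geq 1$, every graph of infinite chromatic number
	has a subgraph of infinite chromatic number with no odd cycles of length at
	most $2s+1$.
\end{theorem}

The case $s = 1$ is due to R\"{o}dl \cite{rodl}, and the general case was proved
recently by Steiner \cite{steiner}. The corresponding statement about girth was
refuted by Kohlmeyer and Kruer; see \cite{nguyen_walczak}.

Much less is known about subgraphs of uncountable chromatic number. Erd\H{o}s and
Hajnal conjectured that every graph of infinite chromatic number has a
triangle-free subgraph with the same chromatic number. Komj\'{a}th and Shelah
\cite{komjath_shelah} proved that this consistently fails for $\aleph_1$. Their
result leaves open the following question of Erd\H{o}s, which allows an arbitrary
loss in the chromatic number (see \cite{favorite_problems} and \cite{bloom}).

\begin{question} \label{main_question}
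	Given an uncountable cardinal $\kappa$, must there be a cardinal $\lambda$ such
	that every graph of chromatic number $\lambda$ contains a triangle-free subgraph
	of chromatic number $\kappa$?
\end{question}

R\"{o}dl's argument produces triangle-free subgraphs of large infinite chromatic
number in graphs whose cliques have bounded finite size (compare
\cite{komjath_shelah}). For arbitrary graphs, as far as we are aware, no model was
known in which Question~\ref{main_question} has a positive answer, even for
$\kappa = \aleph_1$.

We construct a model in which the answer is positive for all $\kappa$ at once.
No large cardinals are needed, and there is no restriction on the number of
vertices of the graphs.

\begin{THMA}
	Assume $\GCH$. There is a cardinal-preserving class forcing extension in which,
	for every infinite cardinal $\kappa$, there is a cardinal $\lambda$ such that
	the following hold for all graphs $G$.
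	\begin{enumerate}
		\item If $\chi(G) = \lambda$ and $\Gamma$ is a graph with $|\Gamma| \leq \kappa$,
		then $G$ has a subgraph of chromatic number $\chi(\Gamma)$ that admits a
		homomorphism to $\Gamma$.
		\item If $\chi(G) = \lambda$ and $s \geq 1$ is a natural number, then $G$ has
		a subgraph of chromatic number $\kappa$ with no odd cycles of length at most
		$2s+1$.
		\item If $\chi(G) \geq \lambda$, then $G$ has a triangle-free subgraph of
		chromatic number at least $\kappa$.
	\end{enumerate}
	For a single $\kappa$, these statements hold with $\lambda = \kappa^{+3}$ after
	adding $\kappa^{+3}$ Cohen subsets of $\kappa^+$.
\end{THMA}

Thus, if $\ZFC$ is consistent, it cannot give a negative answer to
Question~\ref{main_question}, whether the chromatic numbers in the question are
read as exact values or as lower bounds. We do not determine whether the positive
answer is a theorem of $\ZFC$.

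When the graph has no more vertices than its chromatic number requires, a guessing
principle that holds in the constructible universe reduces the gap between
$\kappa$ and $\lambda$ to a single cardinal.

\begin{THMB}
	Suppose that $\kappa$ is an infinite cardinal, $\diamondsuit^*(\kappa^+)$ holds,
	and $G$ is a graph with $|G| = \chi(G) = \kappa^+$. Then, for every graph
	$\Gamma$ with $|\Gamma| \leq \kappa$, $G$ has a subgraph of chromatic number
	$\chi(\Gamma)$ that admits a homomorphism to $\Gamma$. In particular, for every
	$s \geq 1$, $G$ has a subgraph of chromatic number $\kappa$ with no odd cycles
	of length at most $2s+1$.
\end{THMB}

Our use of Specker graphs and of guessing follows Lambie-Hanson's construction \cite{lambie_hanson} of
uncountably chromatic graphs whose finite subgraphs have slowly growing chromatic
numbers. There each vertex is labeled by tuples of ordinals, and an edge is
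permitted only when the labels of its ends are adjacent in a Specker graph, which
excludes short odd cycles. The chromatic number stays large because each vertex
responds to a guess at a coloring, and because some color class realizes every
prescribed pattern of labels. We work inside a given graph. We cannot
add vertices or edges, so all of the work goes into the choice of labels. In
Theorem A the labels are generic, and Lemma~\ref{forcing_lemma} loosely resembles the lemma
of \cite{lambie_hanson} on realizing patterns. In Theorem B, each vertex chooses
its label in response to a guessed coloring.

Several other ingredients are borrowed. Proposition~\ref{rodl_prop} is R\"{o}dl's
argument from \cite{rodl}. Coloring a vertex by its behavior under all possible
labels is a device from Hajnal's work on products of graphs \cite{hajnal}, and the
analysis of names by $\Delta$-systems is standard. For complete graphs $\Gamma$,
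Theorem B concerns Galvin's question on subgraphs of intermediate chromatic
number; a result of that kind under $V = \mathrm{L}$ is due to Shelah
\cite{shelah}.

Section~\ref{graph_section} collects the facts about graphs that we need.
Section~\ref{profile_section} introduces a combinatorial principle, applies it to
graphs, and shows how to force it. Theorems A and B are proved in
Sections~\ref{main_proof_section} and~\ref{diamond_section}, respectively, and
the last section lists some open questions.

\subsection{Notation and conventions}

Our reference for set theory and forcing is \cite{jech}. We write ${}^X Y$ for
the set of functions from $X$ to $Y$, $[X]^\theta$ for the set of subsets of $X$
of size $\theta$, and $\kappa^{+3}$ for the third successor of $\kappa$. The usual
forcing to add $\lambda$ Cohen subsets of a regular cardinal $\theta$ is
$\Add(\theta, \lambda)$.

Graphs are simple and undirected, and subgraphs need not be induced. A graph $G$
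has vertex set $V(G)$, edge set $E(G)$, and chromatic number $\chi(G)$, and
$|G| = |V(G)|$. The subgraph induced on $X \subseteq V(G)$ is $G[X]$. Graphs
called $\Gamma$ are assumed to have at least one vertex. If $\chi(G)$ is infinite
and $k$ is a natural number, then $f_G(k)$ is the smallest number of vertices in a
subgraph of $G$ of chromatic number at least $k$.

\section{Labelings and Specker graphs} \label{graph_section}

The subgraphs in Clauses (1) and (2) of Theorem A, and those in Theorem B, are all
obtained in the following way.

\begin{definition}
	Suppose that $G$ and $\Gamma$ are graphs.
	\begin{enumerate}
		\item Given $\varphi : V(G) \rightarrow V(\Gamma)$, let $G_\varphi$ be the
		graph on $V(G)$ whose edges are those $\{x,y\} \in E(G)$ for which
		$\{\varphi(x), \varphi(y)\} \in E(\Gamma)$.
		\item $G$ \emph{realizes} $\Gamma$ if there is
		$\varphi : V(G) \rightarrow V(\Gamma)$ with $\chi(G_\varphi) = \chi(\Gamma)$.
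	\end{enumerate}
\end{definition}

By definition, $\varphi$ is a homomorphism from $G_\varphi$ to $\Gamma$.

\begin{proposition} \label{homomorphism_prop}
	Suppose that there is a homomorphism from a graph $H$ to a graph $\Gamma$.
	\begin{enumerate}
		\item $\chi(H) \leq \chi(\Gamma)$.
		\item If $\Gamma$ has no odd cycles of length at most $2s+1$, then neither
		does $H$.
		\item If $\chi(H)$ is infinite, then $f_H(k) \geq f_\Gamma(k)$ for all $k$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Composing a homomorphism with a proper coloring gives a proper coloring. This
	proves (1), and it proves (3) when applied to a finite subgraph of $H$ and its
	image. For (2), the image of an odd cycle is a closed walk of the same length,
	and a closed walk of odd length contains an odd cycle.
\end{proof}

If $G$ realizes a graph obtained from $\Gamma$ by adding isolated vertices, then
$G$ realizes $\Gamma$. Indeed, replacing the new labels by an arbitrary vertex of
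$\Gamma$ can only add edges to $G_\varphi$.

The targets $\Gamma$ of most interest to us are the \emph{Specker graphs}. Their
vertices are the increasing $n$-tuples from a cardinal, and two tuples are
adjacent when they interleave in a certain fixed pattern. We only need the
following consequence of their construction.

\begin{theorem}[{\cite[Theorem 7.4]{erdos_hajnal}}] \label{specker_theorem}
	For every infinite cardinal $\kappa$ and every natural number $s \geq 1$, there
	is a graph $\Gamma$ with $|\Gamma| = \chi(\Gamma) = \kappa$ that has no odd
	cycles of length at most $2s+1$.
\end{theorem}

The next proposition will let us pass from graphs of chromatic number exactly
$\lambda$ to graphs of larger chromatic number.

\begin{proposition} \label{rodl_prop}
	Suppose that $\mu$ is an infinite cardinal, $2^\mu = \mu^+$, and $G$ is a graph
	with $\chi(G) > \mu$. Then $G$ has either a triangle-free subgraph of chromatic
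	number greater than $\mu$ or a subgraph of chromatic number exactly $\mu^+$.
\end{proposition}

\begin{proof}
	Assume that $V(G)$ is an ordinal. Let $X \leq V(G)$ be the least ordinal with
	$\chi(G[X]) > \mu$. For each $x \in X$, fix a proper coloring
	$e_x : x \rightarrow \mu$ of $G[x]$. For $i < \mu$, let $H_i$ be the graph on
	$X$ consisting of all edges $\{y,x\}$ of $G$ with $y < x$ and $e_x(y) = i$. If
	$z < y < x$ formed a triangle in $H_i$, then the adjacent vertices $z$ and $y$
	would have the same color under $e_x$. Hence $H_i$ is triangle-free.

	If some $H_i$ has chromatic number greater than $\mu$, we are done. Otherwise,
	choose a proper coloring $c_i : X \rightarrow \mu$ of each $H_i$. Every edge of
	$G[X]$ lies in some $H_i$, so $x \mapsto \langle c_i(x) \mid i < \mu \rangle$ is
	a proper coloring of $G[X]$. Therefore $\mu < \chi(G[X]) \leq \mu^\mu = \mu^+$.
\end{proof}

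\section{Profiles} \label{profile_section}

Suppose that we have $\mu$ labelings of a graph, together with a coloring of each
of the resulting subgraphs. Every vertex then receives a sequence of $\mu$ colors.
There are $2^\mu$ possible sequences, which is too many to give a useful bound on
the chromatic number of the graph. The principle below sorts the sequences into
only $\mu$ classes, in such a way that any two members of a class behave, for
suitable labelings, as if color were a function of label.

\begin{definition} \label{profile_def}
	Suppose that $\kappa \leq \mu$ are infinite cardinals. $\Prof(\kappa, \mu)$ is
	the assertion that there are
	\begin{itemize}
		\item functions $\varphi_\alpha : \mu^+ \rightarrow \kappa$, for $\alpha < \mu$,
		\item a partition of $\mu^+ \times {}^\mu\kappa$ into at most $\mu$ pieces, and
		\item for each piece $K$, a function $t : \kappa \rightarrow \kappa$, called
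		the \emph{profile} of $K$,
	\end{itemize}
	with the following property. Whenever $(\xi, u)$ and $(\eta, v)$ lie in the same
	piece, with profile $t$, and $\xi \neq \eta$, then, for all
	$\gamma, \gamma' < \kappa$, there is $\alpha < \mu$ such that
	\begin{equation} \label{profile_eq}
		\varphi_\alpha(\xi) = \gamma, \qquad \varphi_\alpha(\eta) = \gamma', \qquad
		u(\alpha) = t(\gamma), \qquad v(\alpha) = t(\gamma').
	\end{equation}
\end{definition}

Although the principle speaks only of small sets, it applies to graphs of
arbitrary size.

\begin{lemma} \label{graph_lemma}
	Suppose that $\Prof(\kappa, \mu)$ holds. Then every graph $G$ with
	$\chi(G) = \mu^+$ realizes every graph $\Gamma$ with $|\Gamma| \leq \kappa$.
\end{lemma}

\begin{proof}
	After adding isolated vertices, we may assume that $V(\Gamma) = \kappa$. Fix
	witnesses to $\Prof(\kappa, \mu)$ and a proper coloring
	$d : V(G) \rightarrow \mu^+$ of $G$. For $\alpha < \mu$, let
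	$H_\alpha = G_{\varphi_\alpha \circ d}$. Assume towards a contradiction that $G$
	does not realize $\Gamma$. Then, for each $\alpha < \mu$, there are a cardinal
	$\nu_\alpha < \chi(\Gamma)$ and a proper coloring
	$c_\alpha : V(G) \rightarrow \nu_\alpha$ of $H_\alpha$.

	Using a bijection between $\kappa$ and $\kappa \times \kappa$, we regard the
	functions $u$, $v$, and $t$ in Definition~\ref{profile_def} as taking values in
	$\kappa \times \kappa$. For $x \in V(G)$, define
	\[
		u_x(\alpha) = (\nu_\alpha, c_\alpha(x)) \qquad (\alpha < \mu).
	\]
	Since $\chi(G) > \mu$, there is an edge $\{x,y\}$ of $G$ such that $(d(x), u_x)$
	and $(d(y), u_y)$ lie in the same piece. Let $t$ be the profile of this piece,
	and write $t(\gamma) = (t_0(\gamma), t_1(\gamma))$. As $d$ is proper,
	$d(x) \neq d(y)$. So, for all $\gamma, \gamma' < \kappa$, there is $\alpha < \mu$
	such that $\varphi_\alpha(d(x)) = \gamma$, $\varphi_\alpha(d(y)) = \gamma'$, and
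	\begin{equation} \label{application_eq}
		t(\gamma) = (\nu_\alpha, c_\alpha(x)), \qquad
		t(\gamma') = (\nu_\alpha, c_\alpha(y)).
	\end{equation}
	It follows from \eqref{application_eq} that $t_0$ is constant, that its value is
	a cardinal $\nu < \chi(\Gamma)$, and that $t_1$ maps $\kappa$ into $\nu$. Hence
	$t_1$ is not a proper coloring of $\Gamma$.

	Choose $\{\gamma, \gamma'\} \in E(\Gamma)$ with $t_1(\gamma) = t_1(\gamma')$, and
	take $\alpha$ as above for this pair. Then $\{x,y\}$ is an edge of $H_\alpha$,
	and \eqref{application_eq} gives $c_\alpha(x) = c_\alpha(y)$. This contradicts
	the choice of $c_\alpha$.
\end{proof}

To force the principle, we use the following classical theorem.

\begin{theorem}[Engelking--Kar\l{}owicz \cite{engelking_karlowicz}] \label{ek_theorem}
	Suppose that $\theta$ and $\mu$ are infinite cardinals with $\mu^\theta = \mu$,
	and $X$ is a set with $|X| \leq 2^\mu$. Then there is a family
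	$\mathcal{F} \subseteq {}^X\mu$ of size at most $\mu$ such that every partial
	function from $X$ to $\mu$ of size at most $\theta$ is extended by a member of
	$\mathcal{F}$.
\end{theorem}

\begin{lemma} \label{forcing_lemma}
	Suppose that $\kappa$ is an infinite cardinal, $2^\kappa = \kappa^+$, and
	$2^{\kappa^+} = \kappa^{++}$. Then $\Add(\kappa^+, \kappa^{+3})$ preserves
	cardinals and forces $\Prof(\kappa, \kappa^{++})$.
\end{lemma}

\begin{proof}
	Let $\theta = \kappa^+$, $\mu = \theta^+$, and $\lambda = \mu^+$. Then
	$\theta^\kappa = \theta$ and $\mu^\theta = \mu$. Let $\bb{Q}$ be the poset of
	partial functions from $\mu \times \lambda$ to $\kappa$ of size at most $\kappa$,
	ordered by reverse inclusion. Grouping coordinates into blocks of size $\kappa$
	shows that $\bb{Q}$ and $\Add(\theta, \lambda)$ have isomorphic dense subsets,
	so we may work with $\bb{Q}$. This poset is closed under unions of chains of
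	length at most $\kappa$ and has the $\mu$-chain condition, so it preserves
	cardinals.

	Suppose that $\xi < \lambda$, that $\dot{u}$ is a name forced to be a function
	from $\mu$ to $\kappa$, and that $p \in \bb{Q}$. A \emph{certificate} for
	$(\xi, \dot{u})$ at $p$ is a triple
	$(B, t, \langle r_\alpha \mid \alpha \in B \rangle)$ in the ground model such that
	\begin{enumerate}
		\item $B \in [\mu]^\theta$ and $t : \kappa \rightarrow \kappa$;
		\item for all $\alpha \in B$, $r_\alpha \in \bb{Q}$ and
		$(\alpha, \xi) \notin \dom(r_\alpha)$;
		\item the sets $\dom(r_\alpha) \cup \{(\alpha, \xi)\}$, for $\alpha \in B$,
		are disjoint from one another and from $\dom(p)$;
		\item for all $\alpha \in B$ and $\gamma < \kappa$,
		\[
			p \cup r_\alpha \cup \{((\alpha, \xi), \gamma)\} \Vdash
			\dot{u}(\alpha) = t(\gamma).
		\]
	\end{enumerate}

	\begin{claim} \label{certificate_claim}
		For all $\xi$ and $\dot{u}$ as above, the set of conditions at which there is
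		a certificate for $(\xi, \dot{u})$ is dense in $\bb{Q}$.
	\end{claim}

	\begin{proof}
		Fix $q \in \bb{Q}$, and let $A$ be the set of $\alpha < \mu$ with
		$(\alpha, \xi) \notin \dom(q)$. Then $|A| = \mu$.

		Given $\alpha \in A$, we build a $\subseteq$-increasing sequence of conditions
		$\langle q^\gamma \mid \gamma \leq \kappa \rangle$, none of which has
		$(\alpha, \xi)$ in its domain. Begin with $q^0 = q$, and take unions at limit
		stages. Given $q^\gamma$ with $\gamma < \kappa$, extend
		$q^\gamma \cup \{((\alpha, \xi), \gamma)\}$ to a condition deciding
		$\dot{u}(\alpha)$. Call the decided value $t_\alpha(\gamma)$, and obtain
		$q^{\gamma+1}$ by deleting the coordinate $(\alpha, \xi)$ from this condition.
		Setting $q_\alpha = q^\kappa$, we have
		\[
			q_\alpha \cup \{((\alpha, \xi), \gamma)\} \Vdash
			\dot{u}(\alpha) = t_\alpha(\gamma) \qquad \text{for all } \gamma < \kappa.
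		\]

		The sets $\dom(q_\alpha) \cup \{(\alpha, \xi)\}$ have size at most $\kappa$.
		Since $\theta^\kappa = \theta$, there is $A' \in [A]^\mu$ on which they form a
		$\Delta$-system, say with root $R$. Note that $\dom(q) \subseteq R$.
		Discarding at most $\kappa$ indices, we may assume that
		$(\alpha, \xi) \notin R$ for all $\alpha \in A'$. Since $2^\kappa < \mu$, we
		may also assume that, for $\alpha \in A'$, the functions $t_\alpha$ all equal
		one function $t$ and the restrictions $q_\alpha \restriction R$ all equal one
		condition $p$. Then $p$ extends $q$. Choose $B \in [A']^\theta$, and let
		$r_\alpha = q_\alpha \setminus p$ for $\alpha \in B$. This gives a certificate
		at $p$.
	\end{proof}

	In the ground model, apply Theorem~\ref{ek_theorem} to $X = \mu \times \lambda$
	to obtain a family $\mathcal{F}$. Given a certificate
	$(B, t, \langle r_\alpha \mid \alpha \in B \rangle)$ for $(\xi, \dot{u})$,
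	consider
	\begin{equation} \label{marker_eq}
		\bigcup_{\alpha \in B} \bigl( r_\alpha \cup \{((\alpha, \xi), \kappa)\} \bigr).
	\end{equation}
	By (2) and (3), this is a function of size $\theta$, so it is extended by some
	$F \in \mathcal{F}$. No condition takes the value $\kappa$, so this value
	serves to mark the coordinates $(\alpha, \xi)$.

	Now let $\mathbf{G} \subseteq \bb{Q}$ be generic, and work in the extension. Let
	$g = \bigcup \mathbf{G}$, and put $\varphi_\alpha(\xi) = g(\alpha, \xi)$ for
	$\alpha < \mu$ and $\xi < \lambda$. For each
	$(\xi, u) \in \lambda \times {}^\mu\kappa$, choose a name $\dot{u}$ for $u$ that
	is forced to be a function from $\mu$ to $\kappa$. By
	Claim~\ref{certificate_claim}, we can choose $p \in \mathbf{G}$ and a certificate
	$(B, t, \langle r_\alpha \mid \alpha \in B \rangle)$ for $(\xi, \dot{u})$ at $p$.
	Choose also $F \in \mathcal{F}$ extending \eqref{marker_eq}. We place $(\xi, u)$
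	in the piece indexed by $(B, t, F)$, and we declare the profile of this piece to
	be $t$. The indices come from the ground model, so there are at most
	$\mu^\theta \cdot 2^\kappa \cdot \mu = \mu$ of them, as computed there.

	To verify Definition~\ref{profile_def}, suppose that $(\xi, u)$ and $(\eta, v)$
	both lie in the piece indexed by $(B, t, F)$ and that $\xi \neq \eta$. Let $p$
	and $\langle r_\alpha \mid \alpha \in B \rangle$ be the objects chosen for
	$(\xi, u)$, and let $p'$ and $\langle r'_\alpha \mid \alpha \in B \rangle$ be
	those chosen for $(\eta, v)$. Fix $\gamma, \gamma' < \kappa$, and, for
	$\alpha \in B$, let
	\[
		w_\alpha = r_\alpha \cup r'_\alpha \cup
		\{((\alpha, \xi), \gamma), \ ((\alpha, \eta), \gamma')\}.
	\]
	Both $r_\alpha$ and $r'_\alpha$ are contained in $F$, so they are compatible.
	Since $F(\alpha, \xi) = F(\alpha, \eta) = \kappa$, neither of them is defined at
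	$(\alpha, \xi)$ or at $(\alpha, \eta)$. These two coordinates are distinct, so
	$w_\alpha$ is a condition. The sequence
	$\langle w_\alpha \mid \alpha \in B \rangle$ belongs to the ground model.

	By (3), each point of $\mu \times \lambda$ lies in the domain of at most two of
	the conditions $w_\alpha$. As $|B| > \kappa$, the domain of any condition is
	therefore disjoint from $\dom(w_\alpha)$ for some $\alpha \in B$. By genericity,
	there is $\alpha \in B$ with $w_\alpha \in \mathbf{G}$. For this $\alpha$, we have
	$\varphi_\alpha(\xi) = \gamma$ and $\varphi_\alpha(\eta) = \gamma'$. Since
	$p, p' \in \mathbf{G}$, clause (4) for the two certificates gives
	$u(\alpha) = t(\gamma)$ and $v(\alpha) = t(\gamma')$. This is \eqref{profile_eq}.
\end{proof}

In order to combine instances of Lemma~\ref{forcing_lemma} at different cardinals,
we need to know that small forcing does no harm.

\begin{proposition} \label{small_forcing_prop}
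	Suppose that $\Prof(\kappa, \mu)$ holds and $\bb{R}$ is a poset with
	$\kappa^{|\bb{R}|} = \kappa$. Then $\bb{R}$ forces $\Prof(\kappa, \mu)$.
\end{proposition}

\begin{proof}
	Since $|\bb{R}| < \kappa$, all cardinals from $\kappa$ on are preserved. A name
	for an element of $\kappa$ is determined, up to equivalence, by a function from
	a maximal antichain of $\bb{R}$ to $\kappa$. There are at most $\kappa$ such
	functions, so we can list the corresponding names as
	$\langle \dot{\tau}_i \mid i < \kappa \rangle$. In a generic extension, let
	$\tau(i)$ be the value of $\dot{\tau}_i$.

	Every $u : \mu \rightarrow \kappa$ in the extension has the form
	$\tau \circ \hat{u}$ for some $\hat{u} : \mu \rightarrow \kappa$ in the ground
	model; choose one such $\hat{u}$. Keep the functions $\varphi_\alpha$, assign
	$(\xi, u)$ to the piece that contained $(\xi, \hat{u})$, and replace each profile
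	$t$ by $\tau \circ t$. Any $\alpha$ satisfying \eqref{profile_eq} for $\hat{u}$,
	$\hat{v}$, and $t$ also satisfies it for $u$, $v$, and $\tau \circ t$.
\end{proof}

\section{Proof of Theorem A} \label{main_proof_section}

All of the ingredients are now in place. We recall the statement before proving it.

\begin{THMA}
	Assume $\GCH$. There is a cardinal-preserving class forcing extension in which,
	for every infinite cardinal $\kappa$, there is a cardinal $\lambda$ such that
	the following hold for all graphs $G$.
	\begin{enumerate}
		\item If $\chi(G) = \lambda$ and $\Gamma$ is a graph with $|\Gamma| \leq \kappa$,
		then $G$ has a subgraph of chromatic number $\chi(\Gamma)$ that admits a
		homomorphism to $\Gamma$.
		\item If $\chi(G) = \lambda$ and $s \geq 1$ is a natural number, then $G$ has
		a subgraph of chromatic number $\kappa$ with no odd cycles of length at most
		$2s+1$.
		\item If $\chi(G) \geq \lambda$, then $G$ has a triangle-free subgraph of
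		chromatic number at least $\kappa$.
	\end{enumerate}
	For a single $\kappa$, these statements hold with $\lambda = \kappa^{+3}$ after
	adding $\kappa^{+3}$ Cohen subsets of $\kappa^+$.
\end{THMA}

\begin{proof}
	We first isolate what is required of the extension.

	\begin{claim} \label{sufficient_claim}
		Suppose that $\kappa \leq \kappa' \leq \mu$ are infinite cardinals,
		$\Prof(\kappa', \mu)$ holds, and $2^\mu = \mu^+$. Then (1)--(3) hold for
		$\kappa$ and $\lambda = \mu^+$.
	\end{claim}

	\begin{proof}
		Clause (1) follows from Lemma~\ref{graph_lemma}. For (2), apply (1) to the
		graph given by Theorem~\ref{specker_theorem}, and use
		Proposition~\ref{homomorphism_prop}. For (3), apply
		Proposition~\ref{rodl_prop} to $G$. If it yields a triangle-free subgraph of
		chromatic number greater than $\mu$, we are done. If it yields a subgraph of
		chromatic number $\lambda$, apply (2) to that subgraph with $s = 1$.
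	\end{proof}

	Consider first a single $\kappa$, and let $\mu = \kappa^{++}$. By
	Lemma~\ref{forcing_lemma}, $\Add(\kappa^+, \kappa^{+3})$ preserves cardinals and
	forces $\Prof(\kappa, \mu)$. This poset has size $\mu^+$ and the $\mu$-chain
	condition, so there are only $(\mu^+)^\mu = \mu^+$ nice names for subsets of
	$\mu$. Thus $2^\mu = \mu^+$ in the extension, and Claim~\ref{sufficient_claim}
	gives the last sentence of the theorem.

	To treat all $\kappa$ together, let $\kappa_\delta = \aleph_{\delta+2}$ and
	$\mu_\delta = \kappa_\delta^{++}$ for each limit ordinal $\delta$. Force with the
	Easton product of the posets
	$\bb{Q}_\delta = \Add(\kappa_\delta^+, \kappa_\delta^{+3})$, and call the
	resulting model $W$. By the proof of Easton's theorem
	\cite[Theorem 15.18]{jech}, $W$ satisfies $\ZFC$ and has the same cardinals as
	the ground model.

	\begin{claim} \label{easton_claim}
		In $W$, for every limit ordinal $\delta$, $\Prof(\kappa_\delta, \mu_\delta)$
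		holds and $2^{\mu_\delta} = \mu_\delta^+$.
	\end{claim}

	\begin{proof}
		Factor the product as $\bb{R} \times \bb{Q}_\delta \times \bb{T}$, where
		$\bb{R}$ and $\bb{T}$ are the parts indexed below and above $\delta$,
		respectively. A condition in $\bb{R}$ is a partial function from a fixed set
		of size at most $\aleph_\delta$ to $2$, so $|\bb{R}| \leq \aleph_{\delta+1}$.
		By $\GCH$, $\kappa_\delta^{|\bb{R}|} = \kappa_\delta$. This remains true after
		forcing with $\bb{Q}_\delta$, which adds no $\kappa_\delta$-sequences of
		ordinals.

		Let $W_\delta \subseteq W$ be the extension by $\bb{R} \times \bb{Q}_\delta$,
		viewed as forcing first with $\bb{Q}_\delta$ and then with $\bb{R}$. By
		Lemma~\ref{forcing_lemma} and Proposition~\ref{small_forcing_prop},
		$\Prof(\kappa_\delta, \mu_\delta)$ holds in $W_\delta$. The poset
		$\bb{R} \times \bb{Q}_\delta$ has size $\mu_\delta^+$ and the
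		$\mu_\delta$-chain condition, so counting nice names as before gives
		$2^{\mu_\delta} = \mu_\delta^+$ in $W_\delta$.

		The first factor of $\bb{T}$ adds subsets of $\aleph_{\delta+\omega+3}$, so
		$\bb{T}$ is closed under descending sequences of length $\mu_\delta$. By
		Easton's lemma \cite[Lemma 15.19]{jech}, $W$ and $W_\delta$ have the same
		$\mu_\delta$-sequences of ordinals. In particular, they compute
		$\mu_\delta^+ \times {}^{\mu_\delta}\kappa_\delta$ and the power set of
		$\mu_\delta$ in the same way. Both statements therefore pass from $W_\delta$
		to $W$.
	\end{proof}

	Given an infinite cardinal $\kappa$, choose a limit ordinal $\delta$ with
	$\kappa \leq \kappa_\delta$. By Claims~\ref{sufficient_claim}
	and~\ref{easton_claim}, $\lambda = \mu_\delta^+$ is as required in $W$.
\end{proof}

\begin{remark} \label{growth_remark}
	Clause (1) also transfers the main result of \cite{lambie_hanson} to subgraphs.
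	That result provides, for every $f : \bb{N} \rightarrow \bb{N}$, a graph $\Gamma$
	with $|\Gamma| = 2^{\aleph_1}$, $\chi(\Gamma) = \aleph_1$, and
	$f_\Gamma(k) \geq f(k)$ for all $k \geq 3$. Work in $W$, and let $\lambda$
	correspond to $\kappa = 2^{\aleph_1}$. By Proposition~\ref{homomorphism_prop},
	every graph of chromatic number $\lambda$ has, for each $f$, a subgraph $H$ with
	$\chi(H) = \aleph_1$ and $f_H(k) \geq f(k)$ for all $k \geq 3$.
\end{remark}

\section{Diamond and graphs of size $\kappa^+$} \label{diamond_section}

Theorem B uses the following guessing principle.

\begin{definition}
	Suppose that $\kappa$ is an infinite cardinal. $\diamondsuit^*(\kappa^+)$ states
	that there is a sequence
	$\langle \mathcal{A}_\delta \mid \delta < \kappa^+ \rangle$ such that
	\begin{enumerate}
		\item each $\mathcal{A}_\delta$ is a family of at most $\kappa$ subsets of
		$\delta$;
		\item for every $A \subseteq \kappa^+$, there is a club
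		$C \subseteq \kappa^+$ such that $A \cap \delta \in \mathcal{A}_\delta$ for
		all $\delta \in C$.
	\end{enumerate}
\end{definition}

Jensen proved that this holds in $\mathrm{L}$ for every infinite $\kappa$ (see
\cite{devlin}). The next observation tells a vertex which label to take once it
has guessed a coloring.

\begin{proposition} \label{label_prop}
	Suppose that $\Gamma$ is a graph, $J$ is a set with $|J| < \chi(\Gamma)$, and
	$L(\gamma) \subseteq J$ for each $\gamma \in V(\Gamma)$. Then there is
	$\gamma \in V(\Gamma)$ such that every element of $L(\gamma)$ belongs to
	$L(\gamma')$ for some neighbor $\gamma'$ of $\gamma$.
\end{proposition}

\begin{proof}
	If not, choose for each $\gamma$ an element of $L(\gamma)$ that lies in
	$L(\gamma')$ for no neighbor $\gamma'$ of $\gamma$. These choices form a proper
	coloring of $\Gamma$ with colors from $J$, which is impossible.
\end{proof}

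We turn to the second of our main results.

\begin{THMB}
	Suppose that $\kappa$ is an infinite cardinal, $\diamondsuit^*(\kappa^+)$ holds,
	and $G$ is a graph with $|G| = \chi(G) = \kappa^+$. Then, for every graph
	$\Gamma$ with $|\Gamma| \leq \kappa$, $G$ has a subgraph of chromatic number
	$\chi(\Gamma)$ that admits a homomorphism to $\Gamma$. In particular, for every
	$s \geq 1$, $G$ has a subgraph of chromatic number $\kappa$ with no odd cycles
	of length at most $2s+1$.
\end{THMB}

\begin{proof}
	By Theorem~\ref{specker_theorem} and Proposition~\ref{homomorphism_prop}, it is
	enough to show that $G$ realizes every $\Gamma$ with $|\Gamma| \leq \kappa$.
	Assume that $V(G) = \kappa^+$. Coding functions as sets, we obtain from
	$\diamondsuit^*(\kappa^+)$ a sequence
	$\langle \mathcal{A}_\delta \mid \delta < \kappa^+ \rangle$ such that
	\begin{itemize}
		\item each $\mathcal{A}_\delta$ is a nonempty family of at most $\kappa$
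		functions from $\kappa \times \delta$ to $\kappa$;
		\item for every $c : \kappa \times \kappa^+ \rightarrow \kappa$, we have
		$c \restriction (\kappa \times \delta) \in \mathcal{A}_\delta$ for all
		$\delta$ in some club.
	\end{itemize}
	For each $y < \kappa^+$, list all pairs $(\delta, a)$ with $\delta \leq y$ and
	$a \in \mathcal{A}_\delta$, allowing repetitions, as
	$\langle (\delta^y_\alpha, a^y_\alpha) \mid \alpha < \kappa \rangle$.

	For each $\alpha < \kappa$, we define
	$\varphi_\alpha : \kappa^+ \rightarrow V(\Gamma)$ by recursion. Suppose that
	$\varphi_\alpha \restriction y$ is known, and write
	$(\delta, a) = (\delta^y_\alpha, a^y_\alpha)$. Let
	$J^y_\alpha = \{a(\alpha, z) \mid z < \delta\}$, and, for $\gamma \in V(\Gamma)$,
	let
	\[
		L^y_\alpha(\gamma) = J^y_\alpha \setminus
		\{a(\alpha, z) \mid z < \delta, \ \{z,y\} \in E(G), \
		\{\varphi_\alpha(z), \gamma\} \in E(\Gamma)\}.
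	\]
	These are the colors that the guess leaves available to $y$ if $y$ takes the
	label $\gamma$. If $|J^y_\alpha| < \chi(\Gamma)$, let $\varphi_\alpha(y)$ be a
	vertex given by Proposition~\ref{label_prop} for $J^y_\alpha$ and $L^y_\alpha$.
	Otherwise, choose $\varphi_\alpha(y)$ arbitrarily.

	Assume towards a contradiction that each $G_{\varphi_\alpha}$ has a proper
	coloring $c_\alpha : \kappa^+ \rightarrow \kappa$ whose range has size less than
	$\chi(\Gamma)$. Put $c(\alpha, z) = c_\alpha(z)$. Choose a club
	$C \subseteq \kappa^+$ such that, for all $\delta \in C$, we have
	$c \restriction (\kappa \times \delta) \in \mathcal{A}_\delta$ and each
	$c_\alpha$ takes all of its values below $\delta$.

	For $y \geq \min(C)$, let $\delta(y) = \max(C \cap (y+1))$, and choose
	$\alpha = \alpha(y)$ with
	\[
		(\delta^y_\alpha, a^y_\alpha) =
		\bigl(\delta(y), \ c \restriction (\kappa \times \delta(y))\bigr).
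	\]
	Then $J^y_\alpha$ is the range of $c_\alpha$, so $\varphi_\alpha(y)$ was chosen
	by Proposition~\ref{label_prop}. Let $\gamma(y) = \varphi_\alpha(y)$ and
	$i(y) = c_\alpha(y)$. Since $c_\alpha$ is a proper coloring of
	$G_{\varphi_\alpha}$, we have $i(y) \in L^y_\alpha(\gamma(y))$. Hence there is a
	neighbor $\gamma'(y)$ of $\gamma(y)$ in $\Gamma$ with
	\begin{equation} \label{available_eq}
		i(y) \in L^y_{\alpha(y)}(\gamma'(y)).
	\end{equation}
	Each fiber of the map $y \mapsto \delta(y)$ is bounded in $\kappa^+$, so we can
	fix a function $b$ into $\kappa$ that is injective on each fiber. Now color
	$y \geq \min(C)$ by
	\[
		(\alpha(y), \gamma(y), \gamma'(y), i(y), b(y)),
	\]
	and give each $y < \min(C)$ a color of its own. At most $\kappa$ colors are used.

	Since $\chi(G) = \kappa^+$, there are adjacent vertices $y < x$ with the same
	color, say $(\alpha, \gamma, \gamma', i, j)$. As $b(y) = b(x)$, we have
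	$\delta(y) \neq \delta(x)$, and so $y < \delta(x)$. Moreover,
	$\varphi_\alpha(y) = \gamma$ is adjacent to $\gamma'$ in $\Gamma$, and
	$a^x_\alpha(\alpha, y) = c_\alpha(y) = i$. Thus $y$ witnesses that
	$i \notin L^x_\alpha(\gamma')$, which contradicts \eqref{available_eq} for $x$.
	Hence $\chi(G_{\varphi_\alpha}) = \chi(\Gamma)$ for some $\alpha < \kappa$.
\end{proof}

\section{Questions}

The main issue left by Theorem A is whether forcing is needed.

\begin{question}
	Is it consistent that there is an infinite cardinal $\kappa$ for which there are
	graphs of arbitrarily large chromatic number all of whose triangle-free
	subgraphs have chromatic number at most $\kappa$?
\end{question}

Clause (3) of Theorem A rests on Proposition~\ref{rodl_prop}, which is specific to
triangles. For longer odd cycles, we need the chromatic number of the given graph
to be exactly $\lambda$.

\begin{question}
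	Is it consistent that, for every infinite cardinal $\kappa$ and every $s \geq 1$,
	every graph of sufficiently large chromatic number has a subgraph of chromatic
	number at least $\kappa$ with no odd cycles of length at most $2s+1$?
\end{question}

\begin{thebibliography}{10}

\bibitem{bloom}
T.~F. Bloom.
\newblock Erd\H{o}s Problem \#1175.
\newblock \texttt{https://www.erdosproblems.com/1175}.

\bibitem{devlin}
Keith~J. Devlin.
\newblock {\em Constructibility}.
\newblock Perspectives in Mathematical Logic. Springer-Verlag, Berlin, 1984.

\bibitem{engelking_karlowicz}
R.~Engelking and M.~Kar\l{}owicz.
\newblock Some theorems of set theory and their topological consequences.
\newblock {\em Fund. Math.}, 57:275--285, 1965.

\bibitem{erdos_hajnal}
P.~Erd\H{o}s and A.~Hajnal.
\newblock On chromatic number of graphs and set-systems.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

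\bibitem{hajnal}
A.~Hajnal.
\newblock The chromatic number of the product of two $\aleph_1$-chromatic graphs
  can be countable.
\newblock {\em Combinatorica}, 5(2):137--139, 1985.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Springer Monographs in Mathematics. Springer-Verlag, Berlin, third
  millennium edition, 2003.

\bibitem{komjath_shelah}
P\'{e}ter Komj\'{a}th and Saharon Shelah.
\newblock Forcing constructions for uncountably chromatic graphs.
\newblock {\em J. Symbolic Logic}, 53(3):696--707, 1988.

\bibitem{lambie_hanson}
Chris Lambie-Hanson.
\newblock On the growth rate of chromatic numbers of finite subgraphs.
\newblock {\em Adv. Math.}, 369:107176, 2020.

\bibitem{nguyen_walczak}
Tung Nguyen and Bartosz Walczak.
\newblock On the solution to the {E}rd\H{o}s--{H}ajnal problem on high-girth
  high-chromatic subgraphs.
\newblock Preprint, arXiv:2609.40192, 2026.

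\bibitem{rodl}
V.~R\"{o}dl.
\newblock On the chromatic number of subgraphs of a given graph.
\newblock {\em Proc. Amer. Math. Soc.}, 64(2):370--371, 1977.

\bibitem{shelah}
Saharon Shelah.
\newblock Incompactness for chromatic numbers of graphs.
\newblock In {\em A tribute to {P}aul {E}rd\H{o}s}, pages 361--371. Cambridge
  Univ. Press, Cambridge, 1990.

\bibitem{favorite_problems}
{\em Some of {P}aul's favorite problems}.
\newblock Booklet circulated at the conference Paul Erd\H{o}s and his
  Mathematics, Budapest, July 1999.

\bibitem{steiner}
Raphael Steiner.
\newblock Locally bipartite subgraphs via multicolor {R}amsey numbers.
\newblock Preprint, arXiv:2608.02522, 2026.

\end{thebibliography}

\end{document}
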